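\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\RH}{\widehat{\mathbb R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Optimal regularity for free convolutions on the circle and the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the free multiplicative convolution of two probability measures on the unit circle, neither of them a point mass. We prove that the cube of the density of $\mu$ is locally Lipschitz outside an explicit finite set, and we decide at each point of this set whether the density is bounded. If the masses of two atoms add up to exactly one, then an arc of length $\varepsilon$ centered at their product has measure at least $c\varepsilon^{2/3}$, except for one family of two-point measures. This settles a conjecture of Belinschi, Bercovici, and Ho. The exponents are optimal. The same results hold for free additive convolution and for free multiplicative convolution on the positive half-line.
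\end{abstract}
\maketitle

\section{Introduction}

A free convolution is usually much more regular than its factors; early evidence appears in \cite{V93,Bi97,BV98}. If neither factor is a point mass, the convolution has finitely many atoms and no singular continuous part, and its density is continuous outside a finite set. The density is locally bounded if
\[
\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})<1\quad\text{for all }\alpha_1,\alpha_2 .
\]
These facts are proved in \cite{Be08,Be14} for additive convolution, in \cite{Ji} for the half-line (away from the origin), and by Belinschi, Bercovici, and Ho \cite[Theorem 3.2]{BBH} for the circle. They provide no modulus of continuity, and they do not describe the density at the exceptional points. It is conjectured in \cite[Remark 3.4]{BBH} that the density is unbounded near $\alpha_1\alpha_2$ whenever the two masses add up to $1$.

More is known for special measures. Biane \cite{Bi97} showed that the cube of the density is Lipschitz if one factor is semicircular. Bercovici, Wang, and Zhong \cite{BWZ} obtained cube root estimates for convolution powers and for convolutions with an infinitely divisible factor. For measures with densities of Jacobi type, Moreillon \cite{Mo} studied the edges and cusps of $\mu_1\boxplus\mu_2$. For additive convolution powers of such measures he also found the behavior near atoms, and the rates of divergence at the threshold where an atom disappears.

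Theorem \ref{thm:main} requires no hypothesis of this kind, and it covers all three convolutions. It gives the optimal H\"older exponent $1/3$ for the density and the subordination functions. It proves the conjecture, with the exact order of growth of the averaged density, apart from a family of two-point measures for which the conjecture is false. It also gives a necessary and sufficient condition for the density to be bounded near an atom. On the half-line we make no claim about the origin.

Section \ref{sec:sub} puts the three subordination theorems in a common form, and Section \ref{sec:main} contains the main result. In Section \ref{sec:app} we characterize the convolutions with finite free Fisher information and show that the estimates cannot be improved.

\section{Analytic subordination for the three free convolutions}\label{sec:sub}

Let $\HH$ be the upper half-plane, $\DD$ the unit disk, $\TT$ the unit circle, and $\RH=\RR\cup\{\infty\}$. Throughout, $\mu_1$ and $\mu_2$ are Borel probability measures, neither of them a point mass. We label the three settings by a parameter $\kappa$:
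\[
\begin{array}{c|c|c|c|c|c}
\kappa&\mu_j\text{ lives on}&\mu&X&L&\gamma(\zeta)\\ \hline
1&\TT&\mu_1\boxtimes\mu_2&\TT&\RH&(1+i\zeta)/(1-i\zeta)\\
0&\RR&\mu_1\boxplus\mu_2&\RR&\RR&\zeta\\
-1&[0,\infty)&\mu_1\boxtimes\mu_2&(0,\infty)&(-1,1)&(1+\zeta)/(1-\zeta)
\end{array}
\]
The map $\gamma$ carries the operation
\[
\zeta\oplus w=\frac{\zeta+w}{1-\kappa\zeta w}
\]
to multiplication if $\kappa=\pm1$, and to addition if $\kappa=0$. We write $\zeta\ominus w=\zeta\oplus(-w)$. For $x\in L$, the map $w\mapsto x\oplus w$ is an automorphism of $\HH$.

If $\kappa=\pm1$, let $\nu,\nu_1,\nu_2$ be the images of $\mu,\mu_1,\mu_2$ under $t\mapsto\gamma^{-1}(1/t)$. This map is a diffeomorphism and a group isomorphism from $X$ to $L$, and we use it to identify the two. When $\kappa=-1$ these measures live on $(-1,1]$. If $\kappa=0$, set $\nu=\mu$ and $\nu_j=\mu_j$. With the convention $1/(w-\infty)=0$, define for $w\in\HH$
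\[
G_j(w)=\int\frac{d\nu_j(s)}{w-s},\qquad k_j(w)=\frac1{G_j(w)}-w,\qquad F_j(w)=w\oplus k_j(w),
\]
and define $G$ and $F$ in the same way from $\nu$. Then
\begin{equation}\label{eq:F}
\frac1{F_j(w)}=(1+\kappa w^2)G_j(w)-\kappa w=\int\frac{1+\kappa ws}{w-s}\,d\nu_j(s).
\end{equation}
For $\kappa=\pm1$, this says that $F_j=\gamma^{-1}\circ\eta_{\mu_j}\circ\gamma$, where $\eta_{\mu_j}$ is the usual transform given by
\[
\frac{1+\eta_{\mu_j}(z)}{1-\eta_{\mu_j}(z)}=\int\frac{1+tz}{1-tz}\,d\mu_j(t).
\]
Likewise, $k_j$ is conjugate by $\gamma$ to $\eta_{\mu_j}(z)/z$. Put $I_j(w)=\Im k_j(w)/\Im w$. Taking imaginary parts in $1/G_j$ gives
\begin{equation}\label{eq:I}
\int\Big|\frac{w}{w-s}\Big|^2d\nu_j(s)=(1+I_j(w))\,|wG_j(w)|^2 .
\end{equation}
By \eqref{eq:I} and the Schwarz inequality, $k_j$ maps $\HH$ into $\HH$. By \eqref{eq:F}, so does $F_j$.

We use some classical facts about an analytic map $T:\HH\to\HH$; see \cite[Chapters 4 and 5]{Sh}. Let $d$ be the distance for the metric $|dw|/\Im w$, and set
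\[
\rho(w)=\frac{\Im w}{1+|w|^2}=\frac1{2\cosh d(w,i)},\qquad \rho|_{\RH}=0 .
\]
This function is comparable to the chordal distance from $w$ to $\RH$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
|T'(w)|\le\frac{\Im T(w)}{\Im w},\qquad \rho(T(w))\ge e^{-d(T(i),i)}\rho(w).
\end{equation}
Suppose that $u_n\to e\in\RH$, that $T(u_n)\to e'$, and that $\rho(T(u_n))/\rho(u_n)$ is bounded. By the Julia--Carath\'eodory theorem, $T$ has nontangential limit $e'$ at $e$, and a finite positive angular derivative $a$ there (in local coordinates). If $e=e'=0$, then $T(w)/w$ and $T'(w)$ tend to $a$ as $w\to0$ nontangentially, and
\begin{equation}\label{eq:Julia}
a=\liminf_{w\to0}\frac{\Im T(w)}{\Im w},\qquad \Im\frac{-1}{T(w)}\ge\frac1a\,\Im\frac{-1}{w}\quad(w\in\HH).
\end{equation}
Finally, each $T\ne\id$ has exactly one \emph{Denjoy--Wolff point}: a fixed point in $\HH$, or a boundary fixed point with angular derivative at most $1$.

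The next statement is the subordination theorem \cite{V93,Bi98,BB07}, together with its extension to the boundary \cite[Section 3]{DW}. It is written for $w_j=\gamma^{-1}\circ\omega_j\circ\gamma$, where $\omega_1,\omega_2$ are the usual subordination functions.

\begin{thm}\label{thm:sub}
There are continuous maps $w_1,w_2:\HH\cup L\to\HH\cup\RH$ that restrict to analytic self-maps of $\HH$ and satisfy, for $\zeta\in\HH$,
\begin{equation}\label{eq:sub}
\begin{gathered}
w_1=\zeta\oplus k_2(w_2),\qquad w_2=\zeta\oplus k_1(w_1),\\
F=F_1(w_1)=F_2(w_2)=w_1\oplus w_2\ominus\zeta .
\end{gathered}
\end{equation}
If $x\in L$ and the map
\[
\varphi_x(w)=x\oplus k_2(x\oplus k_1(w))
\]
is not the identity, then $w_1(x)$ is its Denjoy--Wolff point. The same holds with the indices $1$ and $2$ interchanged.
\end{thm}

Translating each $\nu_j$ by $-s_j\in L$ replaces $F(\zeta)$ by $F(\zeta\oplus s_1\oplus s_2)$, and $w_j(\zeta)$ by $w_j(\zeta\oplus s_1\oplus s_2)\ominus s_j$. Local questions can therefore be moved to the origin.

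Call $(s_1,s_2)\in L^2$ a \emph{heavy pair} if $\nu_1(\{s_1\})+\nu_2(\{s_2\})\ge1$, and say that it \emph{lies over} $s_1\oplus s_2$. There are only finitely many heavy pairs. Define
\[
S=\{x\in L:\text{exactly one heavy pair lies over }x\}.
\]
We always write $p_j=\nu_j(\{0\})=\lim_{y\downarrow0}iyG_j(iy)$. Thus $p_j>0$ if and only if $k_j$ fixes $0$ with finite angular derivative $a_j$. In that case
\begin{equation}\label{eq:a}
a_j=\frac1{p_j}-1,\qquad (1-a_1a_2)\,p_1p_2=p_1+p_2-1 .
\end{equation}

\begin{lem}\label{lem:two}
We have $\varphi_x=\id$ if and only if two distinct heavy pairs lie over $x$. In this case, after a translation, $x=0$ and
\begin{equation}\label{eq:two}
\nu_1=p\delta_0+(1-p)\delta_s,\qquad \nu_2=(1-p)\delta_0+p\delta_{-s},
\end{equation}
with $0<p<1$ and $s\in L\setminus\{0\}$. Moreover, $w_1$ and $w_2$ are analytic near $x$, and their values at $x$ belong to $\HH$.
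\end{lem}

\begin{proof}
For the measures \eqref{eq:two}, a calculation gives
\[
k_1(w)=\frac{aw}{1-bw},\qquad k_2=k_1^{-1},\qquad\text{where } a=\frac{1-p}p,\quad b=\frac1{ps}.
\]
Two distinct heavy pairs over $x$ differ in both coordinates, and the four masses add up to at least $2$. Hence the measures are translates of \eqref{eq:two}, and $\varphi_x=\id$.

Conversely, if $\varphi_x=\id$, then $k_1$ is an automorphism of $\HH$, so $\nu_1$ is carried by two points. Translate so that $x=0$ and one of these points is $0$; call the other $s$. Since $k_2=k_1^{-1}$, we obtain \eqref{eq:two}. Both $s$ and $-s$ carry mass, so $s\in L$, and the pairs $(0,0)$ and $(s,-s)$ are heavy.

Now \eqref{eq:sub} reads $k_1(w_1\ominus\zeta)=\zeta\oplus k_1(w_1)$. After clearing denominators and dividing by $\zeta$, this becomes
\[
a+(1-bw_1)^2+\kappa a(1+a)w_1^2+\zeta\big[(1-bw_1)(b+\kappa w_1)-\kappa a^2w_1\big]=0 .
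\]
At $\zeta=0$, this quadratic equation in $w_1$ has discriminant $-4ap^{-2}(s^{-2}+\kappa)<0$. Its roots are simple and nonreal, and the last assertion follows.
\end{proof}

Let $U=\{x\in L:w_1(x)\in\HH\}$. By \eqref{eq:sub}, this open set is unchanged if $w_1$ is replaced by $w_2$.

\begin{lem}\label{lem:cont}
The function $F$ extends continuously to a map $\HH\cup L\to\HH\cup\RH$. On compact subsets of $L$ we have
\begin{equation}\label{eq:rho}
\rho(F)\le C\rho(w_1),\qquad \rho(w_1)\asymp\rho(w_2).
\end{equation}
In particular, $F(x)\in\HH$ if and only if $x\in U$.
\end{lem}

\begin{proof}
We first show that $\oplus$ is not indeterminate at $(w_1(x),w_2(x))$. For $\kappa=1$ this is clear. Otherwise, by symmetry, we must exclude $w_1(x)=e$, $w_2(x)=-e$, where $e=\infty$ if $\kappa=0$ and $e=-1$ if $\kappa=-1$.

In that event $e$ is the Denjoy--Wolff point of $\varphi_x$, by Lemma \ref{lem:two}. So $\rho(\varphi_x(w))/\rho(w)$ stays bounded as $w\to e$ nontangentially. By \eqref{eq:SP}, so does $\rho(k_1(w))/\rho(w)$. Along the curve $w_1(x+iy)$, $y\downarrow 0$, the function $k_1$ tends to $-e$. By Lindel\"of's theorem, $k_1$ has nontangential limit $-e$ at $e$, and its angular derivative there is finite. If $\kappa=0$, this contradicts $k_1(iy)=o(y)$ as $y\to\infty$. If $\kappa=-1$, it gives $1/G_1(-1+iy)=O(y)$, and hence $\nu_1(\{-1\})>0$, which is also impossible.

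Thus $(u,v,\zeta)\mapsto u\oplus v\ominus\zeta$ is holomorphic, as a map to the sphere, near $(w_1(x),w_2(x),x)$. This gives the continuity of $F$. The map is locally Lipschitz in the chordal metric and sends real triples to $\RH$, so $\rho(F)\le C(\rho(w_1)+\rho(w_2))$. Finally, $\rho(w_1)\asymp\rho(w_2)$ by \eqref{eq:SP} and \eqref{eq:sub}, and $F=F_1(w_1)\in\HH$ on $U$.
\end{proof}

\section{H\"older continuity and the singularities of the density}\label{sec:main}

We begin with the zeros of $F$. The first lemma places no restriction on the way in which $\zeta$ approaches $0$.

\begin{lem}\label{lem:local}
Suppose that $w_1(0)=w_2(0)=0$. Then $m=p_1+p_2-1\ge0$. As $\zeta\to0$ in $\HH$, we have $I_j(w_j)\asymp1$, $\Im w_1\asymp\Im w_2\asymp\Im F$, and
\[
w_jG_j(w_j)\to p_j,\qquad w_j/F\to p_j,\qquad \zeta/F\to m .
\]
\end{lem}

\begin{proof}
For $\zeta,u\to0$ in the closed upper half-plane,
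\begin{equation}\label{eq:im}
\Im(\zeta\oplus u)=\frac{(1+\kappa|u|^2)\Im\zeta+(1+\kappa|\zeta|^2)\Im u}{|1-\kappa\zeta u|^2}=(1+o(1))(\Im\zeta+\Im u).
\end{equation}
Since $k_j(w_j)=w_{3-j}\ominus\zeta\to0$, we get $\Im w_{3-j}\ge(1-o(1))I_j(w_j)\Im w_j$. Hence $I_1(w_1)I_2(w_2)\le1+o(1)$. By \eqref{eq:SP}, each $I_j$ is bounded below near $0$, so $I_j(w_j)\asymp1$ and $\Im w_1\asymp\Im w_2$. Applying \eqref{eq:im} to $F=w_1\oplus k_1(w_1)$ gives $\Im F\asymp\Im w_1$. By the Julia--Carath\'eodory theorem, $k_j$ fixes $0$ with finite angular derivative $a_j$, and $a_1a_2\le1$. Therefore $p_j>0$ and $m\ge0$, by \eqref{eq:a}.

Fix $\varepsilon>0$, and split the integral $w_jG_j(w_j)$ over the sets $\{0\}$, $\{0<|s|<\varepsilon\}$, and $\{|s|\ge\varepsilon\}$. The Schwarz inequality and \eqref{eq:I} give
\[
|w_jG_j(w_j)-p_j|\le C\,\nu_j(\{0<|s|<\varepsilon\})^{1/2}\,|w_jG_j(w_j)|+o(1),
\]
with $C$ independent of $\varepsilon$. Thus $w_jG_j(w_j)\to p_j$, and $w_j/F\to p_j$ by \eqref{eq:F}. Finally, $F\oplus\zeta=w_1\oplus w_2$ gives $F+\zeta=(1+o(1))(w_1+w_2)$, so $\zeta/F\to m$.
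\end{proof}

\begin{lem}\label{lem:zeros}
For $x\in L$, we have $F(x)=0$ if and only if $x\in S$. In that case $(w_1(x),w_2(x))$ is the heavy pair over $x$.
\end{lem}

\begin{proof}
Let $x\in S$, and translate its heavy pair to $(0,0)$. Then $\varphi_0=k_2\circ k_1$ fixes $0$ with angular derivative $a_1a_2\le1$, and $\varphi_0\ne\id$ by Lemma \ref{lem:two}. Hence $w_1(0)=0$. Similarly $w_2(0)=0$, so $F(0)=0$.

Conversely, let $F(x)=0$. Then $w_j(x)\in\RH$ and $w_1(x)\oplus w_2(x)=x$. This shows that $w_j(x)\ne\infty$ if $\kappa=0$, and $w_j(x)\ne\pm1$ if $\kappa=-1$. If $\kappa=-1$, we also have $w_j(x)\in[-1,1]$, because $1/F_j$ is finite and continuous off $[-1,1]$ by \eqref{eq:F}. So in all cases $w_j(x)\in L$, and we may translate these points to $0$. They form a heavy pair by Lemma \ref{lem:local}. Since $x\notin U$, Lemma \ref{lem:two} shows that no other heavy pair lies over $x$.
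\end{proof}

By \eqref{eq:F} and Stieltjes inversion, $\nu$ is therefore given on $L\setminus S$ by
\begin{equation}\label{eq:dens}
d\nu(x)=\frac{g(x)\,dx}{\pi(1+\kappa x^2)},\qquad g(x)=\Im\frac{-1}{F(x)} .
\end{equation}
The function $g$ is continuous, and it vanishes off $U$.

The exponent $1/3$ comes from the next lemma, whose proof uses the factorization of Berkson and Porta \cite{BP}. For analytic $\varphi:\HH\to\HH$, let $\widehat\varphi:\DD\to\DD$ be its conjugate by $w\mapsto(1+iw)/(1-iw)$, and set
\[
\delta(\varphi)=1-\Re\widehat\varphi\,'(0).
\]
This quantity depends continuously on $\varphi$, and it is positive unless $\varphi=\id$.

\begin{lem}\label{lem:BP}
If $\varphi$ has a fixed point $w\in\HH$, then $|1-\varphi'(w)|\ge\delta(\varphi)\rho(w)^2$. If maps $\varphi_n$ with fixed points in $\HH$ tend to $\infty$ pointwise, then these fixed points tend to $\infty$ and $\delta(\varphi_n)\to1$.
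\end{lem}

\begin{proof}
Let $\lambda\in\DD$ correspond to $w$. The function
\[
q(z)=\frac{z-\widehat\varphi(z)}{(z-\lambda)(1-\bar\lambda z)}
\]
is bounded and analytic in $\DD$. Its boundary values are $(1-\bar z\widehat\varphi(z))/|z-\lambda|^2$, so $\Re q\ge0$. The Poisson formula for $q(\lambda)$ gives
\[
\Re(1-\varphi'(w))=(1-|\lambda|^2)\Re q(\lambda)=\int_\TT\Big(\frac{1-|\lambda|^2}{|z-\lambda|^2}\Big)^2\,\Re\big(1-\bar z\widehat\varphi(z)\big)\,\frac{|dz|}{2\pi}.
\]
The last factor is nonnegative and has mean $\delta(\varphi)$. The Poisson kernel is at least $(1-|\lambda|)/(1+|\lambda|)=e^{-d(w,i)}\ge\rho(w)$. This proves the inequality.

In the second assertion, $\widehat\varphi_n\to-1$ locally uniformly, so $\delta(\varphi_n)\to1$. Let $\lambda$ be a limit point of the fixed points of the $\widehat\varphi_n$. Then $(z+1)/((z-\lambda)(1-\bar\lambda z))$ has nonnegative real part in $\DD$. It can have neither a pole in $\DD$ nor a double pole on $\TT$, so $\lambda=-1$.
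\end{proof}

The passage from a derivative bound to H\"older continuity in the next proof follows the pattern of \cite{Bi97,AEK}.

\begin{lem}\label{lem:holder}
The functions $w_1,w_2,F$ are locally H\"older continuous of order $1/3$ on $\HH\cup L$ in the chordal metric, and $g^3$ is locally Lipschitz on $L\setminus S$. If $\kappa=0$, then $g$ vanishes at infinity and $g^3$ is Lipschitz outside a bounded interval.
\end{lem}

\begin{proof}
Let $x\in U\cap\RR$ with $\varphi_x\ne\id$. By Lemma \ref{lem:BP} and the implicit function theorem, $w_1$ is analytic near $x$. Differentiate the equation $w_1(x)=\varphi_x(w_1(x))$, using
\[
\frac{\partial}{\partial x}(x\oplus u)=\frac{1+\kappa(x\oplus u)^2}{1+\kappa x^2}.
\]
With $T(w)=x\oplus k_2(w)$, we obtain
\[
(1+\kappa x^2)(1-\varphi_x'(w_1))\,w_1'=1+\kappa w_1^2+T'(w_2)(1+\kappa w_2^2).
\]
Since $|T'(w_2)|\le\Im w_1/\Im w_2$, Lemma \ref{lem:BP} yields
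\begin{equation}\label{eq:der}
\frac{|w_1'|}{\Im w_1}\le\frac1{(1+\kappa x^2)\,\delta(\varphi_x)\,\rho(w_1)^2}\sum_{j=1}^2\frac{|1+\kappa w_j^2|}{\Im w_j}.
\end{equation}
If $v=H\circ w_1$ for an analytic map $H:\HH\to\HH$, then \eqref{eq:SP} gives
\begin{equation}\label{eq:cube}
\Big|\frac{d}{dx}(\Im v)^3\Big|\le3(\Im v)^3\,\frac{|w_1'|}{\Im w_1}.
\end{equation}

It suffices to prove the local assertions near $0$, and by Lemma \ref{lem:two} we may assume that $\varphi_0\ne\id$. Then $\delta(\varphi_x)$ is bounded below near $0$, and by \eqref{eq:rho} the right side of \eqref{eq:der} is at most $C\rho(w_1)^{-3}$. Let $v$ be any of the functions $w_1$, $-1/w_1$, $F$, $-1/F$ that is finite at $0$. On an interval around $0$ we have $\Im v\le C\rho(v)\le C\rho(w_1)$. On this interval $(\Im v)^3$ is continuous, vanishes off $U$, and has bounded derivative on $U$ by \eqref{eq:cube}. It is therefore Lipschitz. Taking $v=-1/F$ proves the assertion about $g^3$.

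It also follows that $\Im v$ is H\"older continuous of order $1/3$ on the interval. Multiply $\Im v$ by a smooth cutoff and form its Cauchy integral. By the Plemelj--Privalov theorem \cite[Chapter 2]{Mu}, this integral is H\"older continuous of order $1/3$ up to the boundary. After normalization, it differs from $v$ by a function that is real on an interval around $0$, and hence analytic there. Thus $v$ is H\"older continuous of order $1/3$ near $0$ in $\HH\cup L$. The function $w_2$ is treated in the same way.

Now let $\kappa=0$ and $|x|\to\infty$. We have $\varphi_x(w)=F_2(x+k_1(w))-k_1(w)\to\infty$ for each $w\in\HH$. By Lemma \ref{lem:BP}, $\delta(\varphi_x)\to1$ and $w_1(x)\to\infty$ along $U$; the same holds with the indices interchanged. Fix $x\in U$ with $|x|$ large. By symmetry, assume that $\Im w_1\ge\Im w_2$. Then $1+I_1(w_1)=\Im F/\Im w_1\le2$. Choose $N\ge1$, independent of $x$, such that $\nu_1(\{|s|>N\})\le1/8$. Once $|w_1|\ge2N$, the Schwarz inequality and \eqref{eq:I} give
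\[
|w_1G_1(w_1)|\le2+\tfrac12|w_1G_1(w_1)|.
\]
Hence $1/|F|\le4/|w_1|$, and $g=\Im F/|F|^2\le64\rho(w_1)\to0$. Moreover, $\Im w_1\ge\Im w_2=\Im k_1(w_1)\ge c\rho(w_1)$ by \eqref{eq:SP}. So \eqref{eq:der} and \eqref{eq:cube} bound $|(g^3)'(x)|$ uniformly.
\end{proof}

We turn to the points of $S$, and first to those where the two masses add up to $1$.

\begin{lem}\label{lem:crit}
Suppose that $0\in S$ and $p_1+p_2=1$. Put $\Delta(r)=|k_2(k_1(ir))-ir|$. There is an increasing homeomorphism $R$ of $(0,\infty)$ such that
\begin{equation}\label{eq:R}
K^{1/3}R(y)\le R(Ky)\le KR(y),\qquad K\ge1,\ y>0,
\end{equation}
and such that, as $r,y\downarrow0$,
\[
R(\Delta(r))\asymp r,\qquad \nu([-y,y])\asymp\frac y{R(y)} .
\]
In particular, $\nu([-y,y])\ge cy^{2/3}$ for small $y$.
\end{lem}

\begin{proof}
Here $a_1a_2=1$, $\varphi_0=k_2\circ k_1\ne\id$, and Lemma \ref{lem:local} applies. Evaluate the subordination functions at $\zeta=iy$, and set
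\[
u_j=k_j(w_j),\qquad e_j=w_j-u_{3-j}=(1+o(1))\,iy .
\]

We claim that $w_1$ and $w_2$ tend to $0$ nontangentially. Multiplying the Julia inequalities \eqref{eq:Julia} for $k_1$ and $k_2$ gives
\[
\Im\frac{-1}{u_1}\,\Im\frac{-1}{u_2}\ge\Im\frac{-1}{w_1}\,\Im\frac{-1}{w_2}.
\]
So for each $y$ there is a $j$ with $\Im(-1/u_{3-j})\ge\Im(-1/w_j)$, that is, $\Im\big(e_j/(w_ju_{3-j})\big)\le0$. For small $y$, the arguments $\theta,\theta',\theta''$ of $w_j,u_{3-j},e_j$ belong to $(0,\pi)$, and the inequality says that
\[
\theta''\le\theta+\theta'\le\pi+\theta''.
\]
Since $w_j=u_{3-j}+e_j$, the angle $\theta$ lies between $\theta'$ and $\theta''$. Hence $\theta''/2\le\theta\le(\pi+\theta'')/2$. As $\theta''\to\pi/2$, we get $\Im w_j\ge|w_j|/2$. By Lemma \ref{lem:local}, $|w_1|\asymp|w_2|$ and $\Im w_1\asymp\Im w_2$, and the claim follows.

Since $u_1\sim a_1w_1$, the segment from $u_1$ to $w_2$ also tends to $0$ nontangentially, and $k_2'\to a_2$ on it. Therefore
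\begin{equation}\label{eq:disp}
w_1-\varphi_0(w_1)=e_1+k_2(w_2)-k_2(u_1)=(1+a_2+o(1))\,iy .
\end{equation}

Let $P(w)=1/w-1/\varphi_0(w)$. Then $P\not\equiv0$, and $\Im P\ge0$ by \eqref{eq:Julia}. So $P$ is a nonzero real constant or a self-map of $\HH$. In either case,
\begin{equation}\label{eq:P}
\big|\log|P(w)/P(w')|\big|\le d(w,w').
\end{equation}
Thus $D(r)=r^2|P(ir)|$ satisfies $KD(r)\le D(Kr)\le K^3D(r)$ for $K\ge1$, and its inverse $R$ satisfies \eqref{eq:R}.

We have $\varphi_0(w)-w=w\varphi_0(w)P(w)$, and $\varphi_0(w)\sim w$ nontangentially. It follows that $\Delta(r)\sim D(r)$, so $R(\Delta(r))\asymp r$. By \eqref{eq:disp} and \eqref{eq:P}, it also follows that $y\asymp D(|w_1(iy)|)$. Hence
\[
|G(iy)|\asymp\frac1{|F(iy)|}\asymp\frac1{|w_1(iy)|}\asymp\frac1{R(y)} .
\]

By \eqref{eq:R}, we can fix $K$ such that $|G(iy/K)|\ge4|G(iy)|$ for all small $y$. Splitting the integral at $|s|=y$, we find
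\[
3|G(iy)|\le|G(iy/K)-G(iy)|\le\int\frac{y\,d\nu(s)}{|iy/K-s|\,|iy-s|}\le\frac Ky\,\nu([-y,y])+\sqrt2\,|\Im G(iy)| .
\]
Thus $\nu([-y,y])\ge y|G(iy)|/K$. The opposite bound $\nu([-y,y])\le2y|\Im G(iy)|$ holds for every measure. Finally, $R(y)\le R(1)y^{1/3}$ for $y\le1$.
\end{proof}

The inequality $\Delta(r)\ge cr^3$ obtained along the way is a form of the Burns--Krantz rigidity theorem \cite{BK}. It remains to consider the atoms of $\nu$. Write $J_u=[u-u^2,u+u^2]$.

\begin{lem}\label{lem:atom}
Suppose that $0\in S$ and $m=p_1+p_2-1>0$. Then $g$ is bounded near $0$ if and only if
\begin{equation}\label{eq:cond}
\nu_j(J_u)=O(u^2)\quad\text{as }u\to0,\ u\neq0,\qquad j=1,2 .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:local} and continuity show that, for real $x\to0$,
\begin{equation}\label{eq:gx}
w_j(x)\sim\frac{p_j}m\,x,\qquad g(x)=\frac{\Im F(x)}{|F(x)|^2}\asymp\frac{\Im w_j(x)}{|w_j(x)|^2},\qquad j=1,2 .
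\end{equation}
Put
\[
E_j(w)=\int_{s\ne0}\frac{|w|^2}{|w-s|^2}\,d\nu_j(s),
\]
so that \eqref{eq:I} becomes
\begin{equation}\label{eq:E}
p_j+E_j(w)=(1+I_j(w))\,|wG_j(w)|^2 .
\end{equation}
By Lemma \ref{lem:local}, $E_j(w_j(\zeta))\le C$ for small $\zeta\in\HH$. By Fatou's lemma, the same bound holds for small real $\zeta\ne0$.

Suppose that $g$ is bounded near $0$. By \eqref{eq:gx} and continuity, every small $u\ne0$ equals $\Re w_j(x)$ for some small real $x$, and $\Im w_j(x)=O(u^2)$. Then $|w_j(x)-s|=O(u^2)$ for $s\in J_u$. So $C\ge E_j(w_j(x))\ge c\,\nu_j(J_u)/u^2$, which is \eqref{eq:cond}.

Conversely, assume \eqref{eq:cond}. Then $\nu_j(J_t)\le Mt^2$ for some $M\ge1$ and all $t\ne0$. Let $u^2\le r\le1$. Any compact subset of $[u-r,u+r]\setminus\{0\}$ can be covered by finitely many intervals $J_t$ centered in that subset, with no point in more than two of them. These intervals lie in $[u-5r,u+5r]$, because $t^2\le2u^2+2r^2\le4r$. Therefore
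\[
\nu_j([u-r,u+r]\setminus\{0\})\le10Mr .
\]
This bound is trivial for $r>1$. For $w=u+iy\in\HH$ with $y\ge u^2$, we conclude that
\begin{equation}\label{eq:Eb}
E_j(w)\le|w|^2\int_0^\infty\frac{2r}{(r^2+y^2)^2}\,10M(r+y)\,dr\le\frac{C|w|^2}{\Im w}.
\end{equation}

Suppose now that $g(x_n)\to\infty$ for a sequence $x_n\to0$. Then $x_n\in U$ for large $n$, and \eqref{eq:gx} and \eqref{eq:Eb} give $E_j(w_j(x_n))\to0$. By \eqref{eq:E} and Lemma \ref{lem:local}, $I_j(w_j(x_n))\to1/p_j-1=a_j$. On the other hand, \eqref{eq:im} with $\zeta=x_n$ real gives $I_1(w_1(x_n))I_2(w_2(x_n))\to1$. This contradicts $a_1a_2<1$.
\end{proof}

We can now state the main result in the original coordinates. Recall that $S\subset X$ consists of the points that can be written in exactly one way as $\alpha_1\alpha_2$ (as $\alpha_1+\alpha_2$ in the additive case) with $\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})\ge1$. Let $B(\alpha,\varepsilon)=\{t\in X:|t-\alpha|\le\varepsilon\}$.

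\begin{thm}\label{thm:main}
Let $\mu$ be any of the three free convolutions of $\mu_1$ and $\mu_2$, neither of which is a point mass.
\begin{enumerate}
\item On $X\setminus S$, the measure $\mu$ has a density $f$ such that $f^3$ is locally Lipschitz. On the circle, $\omega_1$, $\omega_2$, and $\eta_\mu$ are H\"older continuous of order $1/3$ on $\overline\DD$. In the additive case, $f$ vanishes at infinity and $f^3$ is Lipschitz outside every neighborhood of $S$.
\end{enumerate}
Let $\alpha\in S$, let $(\alpha_1,\alpha_2)$ be the corresponding pair, and set $m=\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})-1$.
\begin{enumerate}
\setcounter{enumi}{1}
\item We have $\mu(\{\alpha\})=m$, and $f(t)=o(1/|t-\alpha|)$ as $t\to\alpha$.
\item If $m=0$, then there is a constant $c>0$ such that
\[
\mu(B(\alpha,\varepsilon))\ge c\,\varepsilon^{2/3}\quad\text{for all small }\varepsilon>0,
\]
and $f^3$ is not integrable on any neighborhood of $\alpha$. More precisely,
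\[
\mu(B(\alpha,\Delta(r)))\asymp\Delta(r)/r\quad\text{as }r\downarrow0,
\]
where $\Delta(r)=|k_2(k_1(ir))-ir|$ is computed after translating the pair to $(0,0)$.
\item If $m>0$, then $f$ is bounded near $\alpha$ if and only if, for $j=1,2$,
\[
\mu_j\big(B(t,|t-\alpha_j|^2)\big)=O(|t-\alpha_j|^2)\quad\text{as }t\to\alpha_j,\ t\ne\alpha_j .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (3) proves the conjecture of \cite[Remark 3.4]{BBH}, except when two heavy pairs lie over the same point. By Lemma \ref{lem:two}, this happens only for the two-point measures \eqref{eq:two}. There the conjecture fails, since the density is positive and analytic near that point.

The formula $\mu(\{\alpha\})=m$ is known \cite{BV98,Be03}. Part (4) shows that, near an atom of $\mu$, the boundedness of $f$ is not determined by the atoms of $\mu_1$ and $\mu_2$ alone.
\end{rem}

\begin{proof}
By \eqref{eq:dens}, $f$ corresponds to a smooth positive multiple of $g$. So (1) follows from Lemma \ref{lem:holder}.

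For the remaining parts, translate the heavy pair to $(0,0)$, so that $w_1(0)=w_2(0)=0$ by Lemma \ref{lem:zeros}. Lemma \ref{lem:local} gives $\zeta/F(\zeta)\to m$. Along the imaginary axis this says that $\nu(\{0\})=m$. Along the real axis, taking imaginary parts gives $xg(x)\to0$. This proves (2).

The identification of $X$ with $L$ is locally bi-Lipschitz, and by \eqref{eq:R} the order of $y/R(y)$ does not change when $y$ is multiplied by a constant. Hence Lemma \ref{lem:crit} gives the estimates in (3). If $f^3$ were integrable near $\alpha$, H\"older's inequality would give $\mu(B(\alpha,\varepsilon))=o(\varepsilon^{2/3})$, contradicting them.

Finally, for small $u$, an interval $[u-Cu^2,u+Cu^2]$ is covered by a bounded number of intervals $J_t$ with $t\asymp u$. So \eqref{eq:cond} is invariant under bi-Lipschitz changes of coordinate, and (4) follows from Lemma \ref{lem:atom}.
\end{proof}

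\section{An application and some examples}\label{sec:app}

Voiculescu's free Fisher information \cite{V93} of a measure on $\RR$ is a constant multiple of $\int f^3$ if the measure has a density $f$, and is infinite otherwise. The following result determines when it is finite for a free convolution. It also supplies the converse of the boundedness criteria in \cite{Be14,BBH}.

\begin{cor}
Let $\mu=\mu_1\boxtimes\mu_2$ on $\TT$, or $\mu=\mu_1\boxplus\mu_2$ on $\RR$, where neither factor is a point mass. The following are equivalent.
\begin{enumerate}
\item $\mu$ has a density in $L^3$.
\item $\mu$ has a bounded density.
\item $\mu$ has a density whose cube is Lipschitz.
\item Either $\mu_1(\{\alpha_1\})+\mu_2(\{\alpha_2\})<1$ for all $\alpha_1,\alpha_2$, or we are on $\TT$ and each $\mu_j$ is the uniform measure on two antipodal points.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, each of (1), (2), and (3) is equivalent to $S=\varnothing$. It is immediate that (4) implies $S=\varnothing$.

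Suppose that $S=\varnothing$ and that a heavy pair exists. By Lemma \ref{lem:two} we may assume \eqref{eq:two}. The pairs $(0,-s)$ and $(s,0)$ have total masses $2p$ and $2(1-p)$, so one of them is heavy. A second heavy pair must lie over the same point, and it can only be the other one. Hence $p=1/2$ and $s=-s$. This means that $\kappa=1$ and $s=\infty$, which is the antipodal case.
\end{proof}

In the following examples $\nu_1$ and $\nu_2$ are supported in $[-1/2,1/2]$, so each example applies to all three convolutions.

\begin{exa}
The exponent in Theorem \ref{thm:main}(1) is optimal. Let $a=1/4$, let $\nu_1=\frac12(\delta_{-a}+\delta_a)$, and let $\nu_2$ be the centered semicircle law of variance $a^2$. Then $S=\varnothing$ and $k_1(w)=-a^2/w$. Near infinity, $k_2(w)=-a^2/w-a^4/w^3+O(w^{-5})$. Consequently, near $(\zeta,w)=(0,0)$,
\[
\zeta\oplus k_2(\zeta\oplus k_1(w))=w+a^{-2}w^3+(1+\kappa a^2)\zeta+O(|w|^5+|\zeta w|+|\zeta|^2).
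\]
So $0$ is the Denjoy--Wolff point of $\varphi_0$, and $w_1^3\sim-a^2(1+\kappa a^2)\zeta$ as $\zeta\to0$. Since $w_1$ maps $\HH$ into $\HH$, we must have $w_1\sim ce^{i\pi/3}\zeta^{1/3}$, with $c>0$ and $0\le\arg\zeta\le\pi$. By \eqref{eq:F}, $-1/F\sim(a^{-2}+\kappa)w_1$. Hence $g(x)\asymp|x|^{1/3}$.
\end{exa}

In the remaining examples $\nu_1=\nu_2=\frac12(\delta_0+\lambda)$, where $\lambda$ is a symmetric probability measure with $\lambda(\{0\})=0$. Then $S=\{0\}$, $m=0$, $w_1=w_2$, and
\[
k_1(w)=w\,\frac{1-\ell(w)}{1+\ell(w)},\qquad \ell(w)=\int\frac{w^2}{w^2-s^2}\,d\lambda(s),\qquad \zeta=w_1\ominus k_1(w_1).
\]

\begin{exa}
If $0$ is not in the support of $\lambda$, then $\ell(w)\sim-cw^2$, so $|\zeta|\asymp|w_1|^3$. Thus $g(x)\le1/|F(x)|\le C|x|^{-1/3}$. The exponents $2/3$ and $3$ in Theorem \ref{thm:main}(3) are therefore optimal.

If instead $\lambda$ has a density proportional to $|s|^{b-1}$, with $0<b<2$, then $\ell(ir)$ is positive and of order $r^b$. So $\Delta(r)\asymp r^{1+b}$, and
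\[
\nu([-y,y])\asymp y^{b/(1+b)} .
\]
Every exponent in $(0,2/3]$ thus occurs, and the bound in Theorem \ref{thm:main}(2) cannot be replaced by $O(|t-\alpha|^{-\theta})$ for any $\theta<1$.
\end{exa}

\begin{exa}
The averaged lower bound in Theorem \ref{thm:main}(3) has no pointwise version, even from one side. Let
\[
\lambda=\sum_{n\ge1}2^{-n-1}(\delta_{s_n}+\delta_{-s_n}),\qquad s_n=2^{-n^2},\qquad r_n=\sqrt{s_ns_{n+1}} .
\]
For large $n$ and complex $u$ with $r_n/2\le|u|\le8r_n$, we have $\ell(u)=2^{-n}+O(4^{-n})$. For real $u$ with $r_n\le|u|\le4r_n$, Cauchy's estimate then shows that both $k_1(u)/u$ and $k_1'(u)$ equal $1-2^{1-n}+O(4^{-n})$. Put
\[
x=u\ominus k_1(u)=2^{1-n}u\,(1+o(1)).
\]
The map $w\mapsto x\oplus k_1(w)$ fixes $u$, with derivative $k_1'(u)(1+O(r_n^2))<1$, and its second iterate is $\varphi_x$. Hence $w_1(x)=u$ is real, and $g(x)=0$. Letting $u$ vary, we find that the density vanishes on both intervals $\pm2^{1-n}[2r_n,3r_n]$ for every large $n$.
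\end{exa}

\end{document}
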